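\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\ophi}{\overline{\phi}}

\begin{document}
\title{Rigidity of covering $\mathbb{R}$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestovski\u\i\ and Plaut showed that every length space $X$ is the quotient
of an $\R$-tree by a free action of a locally free group $\Lambda(X)$, the
group of reduced rectifiable loops. We prove that every abstract homomorphism
$\Lambda(X)\to\Lambda(Y)$, with $Y$ complete, is induced up to change of
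basepoint by a locally Lipschitz map. It follows that the isomorphism class of
$\Lambda(X)$ determines the homotopy type of any complete length space. It is
a complete bi-Lipschitz invariant of closed Riemannian manifolds of dimension
at least two, and more generally of compact geodesic spaces in which every
nonempty open set contains a circle. For these spaces
$\mathrm{Out}(\Lambda(X))$ is the group of bi-Lipschitz homeomorphisms. We
also give a group-theoretic criterion for a subgroup of $\Lambda(X)$ to
correspond to a URL-map.

MSC Classification: 20E08; 53C23, 57M07, 54F15
\end{abstract}

\keywords{length space, R-tree, rigidity, automatic continuity, Lipschitz map}
\maketitle

\section{Introduction and Main Results}

In this paper we recover a length space from the deck group of its covering
$\R$-tree. Let $X$ be a length space with basepoint $\ast$. Following
Berestovski\u\i\ and Plaut (\cite{BP}, \cite{BP2}), a \textit{$\rho$-path} is a
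rectifiable path, parameterized by arclength, with no nonconstant closed
subpath that is null-homotopic in its own image. A rectifiable path $c$ reduces
to a unique $\rho$-path $[c]$, and $\rho$-paths are multiplied by concatenating
and reducing: $c\star d:=[c\ast d]$. The $\rho$-paths issuing from $\ast$ form
the \textit{covering $\R$-tree} $\oX$. The closed ones form a group
$\Lambda(X)$, which acts freely and isometrically on $\oX$, and the endpoint
map $\ophi:\oX\to X$ identifies $X$ with the metric quotient.

Every finitely generated subgroup of $\Lambda(X)$ is free. Moreover, $\oX$ is
the same tree $A_{\mathfrak c}$ for all complete Riemannian manifolds of
dimension at least two, the Menger sponge, and the Sierpi\'nski carpet and
gasket. One might therefore expect the geometry of $X$ to reside only in the
action. We show that it is already present in the abstract group. In what
follows, homomorphisms are never assumed to respect any topology or length
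function.

\begin{theorem}\label{hom}
Let $X$ and $Y$ be length spaces, with $Y$ complete. For every homomorphism
$h:\Lambda(X)\to\Lambda(Y)$ there are a locally Lipschitz map $f:X\to Y$ and a
$\rho$-path $k$ from the basepoint of $Y$ to $f(\ast)$ such that
\begin{equation}\label{ind}
h(a)=k\star[f\circ a]\star k^{-1}\qquad\text{for all }a\in\Lambda(X).
\end{equation}
\end{theorem}

Conversely, any such $f$ and $k$ define a homomorphism by (\ref{ind}), which we
say is \textit{induced} by $f$. Attaching a tree to $X$ at a point does not
change $\Lambda(X)$, so the tree-like part of $X$ cannot be recovered exactly.
Let $E(X)$ be the set of points every neighborhood of which contains a
topological circle. We have $E(X)=X$ for all the manifolds and fractals named
above. A homeomorphism is \textit{locally bi-Lipschitz} if it and its inverse
are locally Lipschitz. For compact spaces this just means bi-Lipschitz.

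\begin{theorem}\label{rigid}
Let $X$ and $Y$ be complete length spaces, and let $f:X\to Y$ be a locally
Lipschitz map inducing an isomorphism $h:\Lambda(X)\to\Lambda(Y)$.
\begin{enumerate}
\item The map $f$ is a homotopy equivalence.
\item It restricts to a locally bi-Lipschitz homeomorphism $E(X)\to E(Y)$, and
this restriction depends only on $h$.
\end{enumerate}
Consequently, if $E(X)=X$ and $E(Y)=Y$, then $\Lambda(X)\cong\Lambda(Y)$ if and
only if $X$ and $Y$ are locally bi-Lipschitz homeomorphic, and
$\mathrm{Out}(\Lambda(X))$ is naturally isomorphic to the group of locally
bi-Lipschitz homeomorphisms of $X$.
\end{theorem}

\begin{corollary}\label{man}
Let $M$ and $N$ be closed connected Riemannian manifolds of dimension at least
two.
\begin{enumerate}
\item $\Lambda(M)\cong\Lambda(N)$ if and only if $M$ and $N$ are bi-Lipschitz
homeomorphic. When $\dim M\neq4$, this holds if and only if they are
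homeomorphic.
\item There are homeomorphic $M$ and $N$ of dimension four with
$\Lambda(M)\not\cong\Lambda(N)$.
\item If $\Lambda(M)$ is isomorphic to a subgroup of $\Lambda(N)$, then
$\dim M\leq\dim N$.
\end{enumerate}
\end{corollary}

The closest earlier results concern ordinary fundamental groups. Eda proved
that homomorphisms between fundamental groups of one-dimensional Peano continua
are induced by continuous maps, up to change of basepoint, and that these
groups determine the homotopy type (\cite{E2}). For such continua that are
nowhere semi-locally simply connected, they determine the homeomorphism type
(\cite{E1}). Conner and Kent obtained analogous theorems for planar Peano
continua (\cite{CK}, \cite{K}). These are the models for Theorems \ref{hom} and
\ref{rigid}. As the spheres show, the classification of homotopy types by
$\pi_1$ cannot extend to higher dimensions. With $\Lambda$ in place of $\pi_1$
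we need no assumption on dimension, local compactness or separability, and we
recover the Lipschitz structure along with the topology.

Both theorems come from a result about more general actions. All actions in
this paper are isometric, and the trivial group counts as cyclic. An action on
an $\R$-tree is \textit{small} if the pointwise stabilizer of every
nondegenerate segment is cyclic. In particular, free actions are small.

\begin{theorem}\label{tree}
Let $H$ be a locally free group in which every nontrivial element has cyclic
centralizer, with a small action on a complete $\R$-tree $T$. Let $X$ be a
length space and $h:\Lambda(X)\to H$ a homomorphism.
\begin{enumerate}
\item There is a locally Lipschitz map $F:\oX\to T$ that is $h$-equivariant,
meaning that $F(gp)=h(g)F(p)$.
\item If $h$ is injective, any two continuous $h$-equivariant maps $\oX\to T$
agree on $\ophi^{-1}(E(X))$.
\end{enumerate}
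\end{theorem}

One may take $H=\Lambda(X)$ and $h$ the identity. Thus $\oX$ maps equivariantly
and locally Lipschitz to \textit{every} complete $\R$-tree on which
$\Lambda(X)$ acts freely.

Morgan asked which groups act freely on $\R$-trees. By Rips' theorem
(\cite{GLP}), the finitely generated ones are free products of surface groups
and free abelian groups. Dunwoody and Zastrow showed that this fails without
finite generation, and in \cite{BP2} many groups $\Lambda(X)$ were shown not to
be free products of surface groups and abelian groups. Azuelos (\cite{A}) has
constructed large families of groups acting freely on $A_{\mathfrak c}$, which
are distinguished by their maximal abelian subgroups. In $\Lambda(X)$ all
abelian subgroups are cyclic. Our results give:

\begin{corollary}\label{free}
\begin{enumerate}
\item If $E(X)=X$, then $\Lambda(X)$ is freely indecomposable and has no
nontrivial splitting over a cyclic subgroup.
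\item Every group is the outer automorphism group of a locally free group that
acts freely on an $\R$-tree.
\end{enumerate}
\end{corollary}

\noindent That every group is the outer automorphism group of some group is due
to Matumoto (\cite{M}).

Finally we turn to the covering theory for which $\oX$ was introduced. A map
between length spaces is a \textit{URL-map} if it preserves the lengths of
rectifiable paths, and every rectifiable path has a unique lift from each
possible starting point, this lift being rectifiable. Call $G\leq\Lambda(X)$ a
\textit{URL-subgroup} if its orbits in $\oX$ are closed and
$G\backslash\oX\to X$ is a URL-map. By \cite{BP}, these subgroups classify the
pointed URL-maps onto $X$. Berestovski\u\i\ and Plaut asked in \cite{BP}
whether closed orbits suffice, and in \cite[Question 7]{BP2} which subgroups
occur. The Heisenberg group answers the first question negatively (Example
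\ref{heis}). For the second, Definition \ref{test} gives an explicit family of
groups $\Lambda(W_\omega)$, independent of $X$, each with a subgroup
$\Theta_\omega$ and an element $\zeta_\omega$.

\begin{theorem}\label{url}
Let $X$ be a complete length space. A subgroup $G$ of $\Lambda(X)$ is a
URL-subgroup if and only if, for every $\omega$, every homomorphism
$h:\Lambda(W_\omega)\to\Lambda(X)$ with $h(\Theta_\omega)\subset G$ satisfies
$h(\zeta_\omega)\in G$.
\end{theorem}

This criterion is modelled on the test maps used by Brazas and Fischer for
generalized topological coverings (\cite{BF}). Theorem \ref{hom} lets us
replace maps by abstract homomorphisms. It follows that, for complete spaces,
the preimage of a URL-subgroup under any homomorphism is again a URL-subgroup.

The main step of the paper is Proposition \ref{bounded}, which says that short
loops cannot act with large translation length. Its proof combines nested
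infinite products, a device of Higman and Dudley (\cite{H}, \cite{D}), with
counting quasimorphisms of the kind introduced by Brooks (\cite{Br}; see also
\cite{Fu}). Taking powers and subdividing turn this bound into a linear
inequality between lengths. From that inequality we construct equivariant
Lipschitz maps over small balls in $X$, and we then average them.

\section{Small actions on $\R$-trees}

We use the following facts about an isometry $g$ of an $\R$-tree $T$
(\cite[Section 1]{CM}). The translation length $\|g\|:=\min_q d(q,gq)$ is
attained on a nonempty closed subtree $A_g$, and
\begin{equation}\label{disp}
d(q,gq)=\|g\|+2d(q,A_g).
\end{equation}
It is a conjugacy invariant, and $\|g^n\|=|n|\,\|g\|$. We call $g$
\textit{elliptic} if $\|g\|=0$. Otherwise $g$ is \textit{hyperbolic}, and $A_g$
is a line along which $g$ translates. If $A_g\cap A_{g'}=\varnothing$, then
$\|gg'\|=\|g\|+\|g'\|+2d(A_g,A_{g'})$.

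For $t\geq\|g\|$ put $D(g,t):=\{q:d(q,gq)\leq t\}$. By (\ref{disp}) this is the
closed $\frac12(t-\|g\|)$-neighborhood of $A_g$, so it is a closed subtree. The
formula for $\|gg'\|$ gives
\begin{equation}\label{meet}
\|g\|\leq t,\quad\|g'\|\leq t',\quad\|gg'\|\leq t+t'
\quad\Longrightarrow\quad D(g,t)\cap D(g',t')\neq\varnothing.
\end{equation}

\begin{lemma}\label{helly}
Let $\mathcal D$ be a family of pairwise intersecting closed subtrees of a
complete $\R$-tree. Either the members of $\mathcal D$ have a common point, or
there is a ray $R$ such that every member contains a subray of $R$. The first
alternative holds if $\mathcal D$ is finite or has a bounded member.
\end{lemma}

\begin{proof}
The finite case is the Helly property of trees. In general, fix a point $o$.
For finite $\mathcal S\subset\mathcal D$ let $q_{\mathcal S}$ be the point of
$\bigcap\mathcal S$ nearest to $o$. If $\mathcal S\subset\mathcal S'$ then
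$q_{\mathcal S}\in[o,q_{\mathcal S'}]$, so the segments $[o,q_{\mathcal S}]$
are nested. If their union is bounded, the net $q_{\mathcal S}$ converges to a
common point. Otherwise their union is the required ray.
\end{proof}

For the rest of this section $H$ and $T$ are as in Theorem \ref{tree}. Since
$H$ is locally free, two elements of $H$ either commute or form a basis of a
free group of rank two.

\begin{lemma}\label{axes}
\begin{enumerate}
\item For each hyperbolic $u\in H$ there is $\delta(u)\in(0,\|u\|]$ with the
following property. If $g\in H$ and $gA_u\cap A_u$ has length at least
$3\|u\|$, then $g$ acts on $A_u$ as a translation by an integer multiple of
$\delta(u)$.
\item Let $K\leq H$, and suppose there is a ray $R$ such that every $A_g$,
$g\in K$, contains a subray of $R$. Then $\bigcap_{g\in K}A_g\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z$ generate the centralizer of $u$. Then $z$ is hyperbolic with axis
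$A_u$, and we put $\delta(u):=\|z\|$. Let $J\subset gA_u\cap A_u$ be a segment
of length $3\|u\|$. Choose the sign in $v:=gu^{\pm1}g^{-1}$ so that $u$ and $v$
translate along $J$ in the same direction. Then $u^{-1}v$ and $u^{-2}v^2$ both
fix the first third of $J$, so they commute. Hence $u,v$ is not a free basis,
and $u$ commutes with $v$. In turn $u,g$ is not a free basis, so $g$ commutes
with $u$ and is a power of $z$.

(2) Every $g\in K$ carries some subray of $R$ onto a subray of $R$. If $K$ has
a hyperbolic element $u$, then $gA_u\cap A_u$ contains a ray, and
$A_u\subset A_g$ by (1). Otherwise any two elements of $K$ fix a common ray and
therefore commute. Then $K$ is abelian, hence cyclic, and a fixed point of its
generator lies in every $A_g$.
\end{proof}

\begin{lemma}\label{power}
Let $u,g,v\in H$, and let $m,k$ be positive integers.
\begin{enumerate}
\item $\|u^mg\|+\|g\|\geq(m-48)\|u\|$.
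\item If $u$ is hyperbolic and $\|v\|<\delta(u)$, then
$\|u^mv^k\|\geq(m-48)\|u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u$ is hyperbolic. Let $\sigma\subset A_u$ be a segment of
length $4\|u\|$, oriented in the direction in which $u$ translates. Let
$n(p,q)$ be the largest number of $H$-translates of $\sigma$ that lie in
$[p,q]$, have disjoint interiors, and point from $p$ to $q$. The function
$e(p,q):=n(p,q)-n(q,p)$ is antisymmetric and $H$-invariant, and
$4\|u\|\,|e(p,q)|\leq d(p,q)$.

If $r\in[p,q]$, then $n(p,q)-n(p,r)-n(r,q)\in\{0,1\}$, and so
$|e(p,q)-e(p,r)-e(r,q)|\leq1$. Applying this at the center of a tripod gives
\[
|e(p,q)-e(p,r)-e(r,q)|\leq3\qquad\text{for all }p,q,r\in T.
\]
Thus $g\mapsto e(p,gp)$ is additive up to an error of $3$, and it changes by at
most $6$ when $p$ is changed. It follows that
$\psi(g):=\lim_{j\to\infty}e(p,g^jp)/j$ exists, is independent of $p$, and
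differs from $e(p,gp)$ by at most $3$. Therefore
\begin{equation}\label{qm}
\psi(g^j)=j\psi(g),\qquad|\psi(gg')-\psi(g)-\psi(g')|\leq12,\qquad
4\|u\|\,|\psi(g)|\leq\|g\|,
\end{equation}
where for the last inequality we take $p\in A_g$.

By Lemma \ref{axes}(1), every translate of $\sigma$ contained in $A_u$ has the
same orientation as $\sigma$. If $p$ is the initial point of $\sigma$, we get
$e(p,u^{4j}p)=j$, so $\psi(u)=\frac14$. By (\ref{qm}),
\[
\|u^mg\|\geq4\|u\|\psi(u^mg)\geq(m-48)\|u\|+4\|u\|\psi(g).
\]
This gives (1), and it gives (2) once we know that $\psi(v)=0$.

For elliptic $v$ this follows from (\ref{qm}). Let $v$ be hyperbolic and
suppose that $g\sigma\subset A_v$ for some $g\in H$. For $v':=g^{-1}vg$, the
segment $v'\sigma\cap\sigma\subset v'A_u\cap A_u$ has length
$4\|u\|-\|v\|>3\|u\|$. So $\|v\|$ is a multiple of $\delta(u)$, contrary to
$0<\|v\|<\delta(u)$. Hence $A_v$ contains no translate of $\sigma$, and
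$\psi(v)=0$.
\end{proof}

For finitely generated free groups acting on trees, statements like the next
one are known as White's theorem (see \cite{Ka}, \cite{Ho}). We need it without
finite generation. The proof is an equivariant form of the one-point extension
method of \cite{AP}.

\begin{proposition}\label{extend}
Let a group $K$ act freely on a metric space $S$, and let $h:K\to H$ be a
homomorphism such that $\|h(g)\|\leq Cd(s,gs)$ for all $g\in K$ and $s\in S$.
Then there is an $h$-equivariant $C$-Lipschitz map $S\to T$.
\end{proposition}

\begin{proof}
By Zorn's Lemma there is a maximal equivariant $C$-Lipschitz map $F:Z\to T$
defined on an invariant, possibly empty, subset $Z\subset S$. Suppose that
$s\notin Z$, and consider the closed subtrees
\[
D_g:=D(h(g),Cd(s,gs)),\qquad B_z:=\{q:d(q,F(z))\leq Cd(s,z)\},
\]
for $g\in K$ and $z\in Z$. Any two of the $D_g$ meet, by (\ref{meet}) and the
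inequality $d(s,gg's)\leq d(s,gs)+d(s,g's)$. Any two of the $B_z$ meet because
$F$ is $C$-Lipschitz. Finally $D_g$ meets $B_z$, since by (\ref{disp})
\[
\|h(g)\|+2d(F(z),A_{h(g)})=d(F(z),F(gz))\leq Cd(s,gs)+2Cd(s,z).
\]

These subtrees have a common point $q$. If $Z\neq\varnothing$, this follows from
Lemma \ref{helly}, because $B_z$ is bounded. If $Z=\varnothing$ and the second
alternative of that lemma holds, then the ray $R$ stays at bounded distance
from each $A_{h(g)}$. So each $A_{h(g)}$ contains a subray of $R$, and Lemma
\ref{axes}(2) provides $q$.

Setting $F(gs):=h(g)q$ extends $F$ to an equivariant $C$-Lipschitz map on
$Z\cup Ks$. This contradicts maximality, so $Z=S$.
\end{proof}

\section{Maps from the covering $\R$-tree}

We take the following results from \cite{BP} and \cite{BP2}. Here $L$ denotes
length and $U(x,r)$ an open ball.
\begin{itemize}
\item[(a)] A rectifiable path $c$ is fixed-endpoint homotopic, within its
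image, to exactly one $\rho$-path $[c]$, and $L([c])\leq L(c)$. The
$\rho$-paths form a groupoid under $\star$, and $[c\ast d]=[c]\star[d]$. For
$\rho$-paths, $c\star d$ is obtained by cancelling a final segment of $c$
against an initial segment of $d$.
\item[(b)] With the metric $d(p,q):=L(p^{-1}\star q)$, the space $\oX$ is an
$\R$-tree, and it is complete if $X$ is. The group $\Lambda(X)$ is locally free
and acts freely by $gp:=g\star p$. Its orbits are the fibers of $\ophi$, and
$\ophi$ maps $U(p,r)$ onto $U(\ophi(p),r)$.
\item[(c)] $\ophi$ is a URL-map. The lift of a rectifiable path $c$ that starts
at $p$ ends at $p\star[c]$.
\end{itemize}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Nontrivial elements of $\Lambda(X)$ have cyclic centralizers.
\item For $p\in\oX$, we have $\ophi(p)\in E(X)$ if and only if there are
nontrivial $g_n\in\Lambda(X)$ with $g_np\to p$.
\item No such sequence $(g_n)$ lies in a cyclic subgroup.
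\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centralizer of $u\neq1$ acts freely on the axis of $u$ in $\oX$, so it
is a group of translations of that line. If it were not cyclic it would have
dense orbits, and $\ophi$ would be constant on the axis. But $\ophi$ preserves
length.

(2) Put $x:=\ophi(p)$. If the $g_n$ exist, then $p^{-1}\star g_n\star p$ are
nontrivial $\rho$-loops at $x$ with lengths tending to zero. Their images are
non-contractible Peano continua. These are not dendrites, so they contain
circles. Conversely, suppose that $d(p,gp)\geq4r>0$ for all $g\neq1$. By (b),
$\ophi$ maps $U(p,r)$ isometrically onto $U(x,r)$, which therefore contains no
circle.

(3) If $z\neq1$ and $j\neq0$, then $d(p,z^jp)\geq\|z\|>0$, where the
translation length is taken in $\oX$.
\end{proof}

\begin{lemma}\label{nested}
Let $p\in\oX$ and $a_n\in\Lambda(X)$, and let $k_n$ be positive integers such
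that $\sum_n k_1\cdots k_{n-1}\,d(p,a_np)<\infty$. Then there are
$w_n\in\Lambda(X)$ with $w_n=a_nw_{n+1}^{k_n}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Moving the basepoint along $p$, we may assume that $p=\ast$, so that
$d(p,a_np)=L(a_n)$. The numbers $l_n:=\sum_{m\geq n}k_n\cdots k_{m-1}L(a_m)$
are finite and satisfy $l_n=L(a_n)+k_nl_{n+1}$. For $n\leq N$ we define
$1$-Lipschitz loops $c_n^N:[0,l_n]\to X$ by downward induction on $n$. The loop
$c_N^N$ is constant at $\ast$, and $c_n^N$ is $a_n$ followed by $k_n$ copies of
$c_{n+1}^N$.

Fix $n$ and $t$. Either $c_n^N(t)=a_n(t)$ for all $N>n$, or
$c_n^N(t)=c_{n+1}^N(t')$ for all $N>n$, with $t'$ independent of $N$.
Iterating, we see that either $c_n^N(t)$ is independent of $N$ for large $N$,
or it equals $\ast$ for all $N$. So the pointwise limit $c_n:=\lim_N c_n^N$
exists. It is a $1$-Lipschitz loop, and it consists of $a_n$ followed by $k_n$
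copies of $c_{n+1}$. Take $w_n:=[c_n]$.
\end{proof}

In the next two propositions $H$, $T$ and $h$ are as in Theorem \ref{tree}.

\begin{proposition}\label{bounded}
For each $p\in\oX$ there is $r>0$ such that $\|h(g)\|<1$ whenever
$d(p,gp)\leq6r$.
\end{proposition}

\begin{proof}
Suppose not. We choose $b_n\in\Lambda(X)$ and integers $k_n>48$ alternately.
Given $k_1,\dots,k_{n-1}$, take $b_n$ such that $u_n:=h(b_n)$ has
$\|u_n\|\geq1$ and
\[
k_1\cdots k_{n-1}\,d(p,b_np)\leq2^{-n}.
\]
Then put $\delta_n:=\min\{1,\delta(u_n)\}$ and take $k_n$ with
\[
(k_n-48)\delta_n>n+49\|u_n\|.
\]
Apply Lemma \ref{nested} to $a_n:=b_n^{49}$. The elements $v_n:=h(w_n)$ satisfy
\[
v_n=u_n^{49}v_{n+1}^{k_n}.
\]
Since $v_n$ is conjugate to $v_{n+1}^{k_n}u_n^{49}$, Lemma \ref{power}(1) gives
$(k_n-48)\|v_{n+1}\|\leq\|v_n\|+49\|u_n\|$. By the choice of $k_n$,
\[
\|v_{n+1}\|<\delta_n\max\{1,\|v_n\|/n\}.
\]
By induction, all $\|v_n\|$ are at most $n_0:=\max\{1,\|v_1\|\}$. Hence
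$\|v_{n+1}\|<\delta_n\leq1$ for every $n\geq n_0$. But then Lemma
\ref{power}(2) gives $\|v_n\|\geq\|u_n\|\geq1$ for every $n\geq n_0$, a
contradiction.
\end{proof}

\begin{proposition}\label{local}
Every $x\in X$ has an open neighborhood $U$ for which there is an
$h$-equivariant map $\ophi^{-1}(U)\to T$ that is Lipschitz on each component.
\end{proposition}

\begin{proof}
Choose $p$ over $x$, take $r$ from Proposition \ref{bounded}, and put
$U:=U(x,r)$. Let $S$ be the component of $\ophi^{-1}(U)$ containing $p$, and
let $K$ be its stabilizer in $\Lambda(X)$. Then $S$ is an open subtree. By (b),
$\ophi^{-1}(U)$ is the union of the balls $U(gp,r)$, so its components are the
translates of $S$. We claim that
\begin{equation}\label{linear}
\|h(g)\|\leq\frac2r\,d(s,gs)\qquad\text{for all }g\in K,\ s\in S.
\end{equation}
Let $l:=d(s,gs)>0$, and choose $g_0\in\Lambda(X)$ with $d(s,g_0p)<r$.

Suppose first that $l\leq r$, and put $j:=\lceil r/l\rceil$. Then $jl\leq2r$,
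so $g_0^{-1}g^jg_0$ moves $p$ by at most $4r$. Hence $j\|h(g)\|<1$ and
$\|h(g)\|\leq l/r$.

Now suppose that $l>r$, and put $j:=\lceil l/r\rceil\leq2l/r$. Divide
$[s,gs]\subset S$ into equal parts by points $s=s_0,\dots,s_j=gs$. Choose
$g_i\in\Lambda(X)$ with $d(s_i,g_ip)<r$, keeping $g_0$ and taking $g_j:=gg_0$.
The elements $b_i:=g_{i-1}^{-1}g_i$ move $p$ by at most $3r$, and
$b_1\cdots b_j=g_0^{-1}gg_0$. By the choice of $r$, we have $\|h(b_i)\|<1$ and
$\|h(b_ib_{i'})\|<1$ for all $i,i'$. By (\ref{meet}) and Lemma \ref{helly},
there is one point of $T$ that every $h(b_i)$ moves by at most $1$. Therefore
$\|h(g)\|\leq j$, and (\ref{linear}) is proved.

Proposition \ref{extend} now gives a Lipschitz map $F:S\to T$, equivariant for
$K$. Since distinct translates of $S$ are disjoint, the formula
$F(gs):=h(g)F(s)$, for $g\in\Lambda(X)$, extends it to $\ophi^{-1}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
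(1) Since $X$ is a metric space, it has a locally finite partition of unity by
locally Lipschitz functions $\lambda_i$ such that the closed support of each
$\lambda_i$ lies in a set $U_i$ as in Proposition \ref{local}. Let
$F_i:\ophi^{-1}(U_i)\to T$ be the corresponding maps. For $p\in\oX$ let $\mu_p$
be the probability measure on $T$ obtained by placing mass
$\lambda_i(\ophi(p))$ at $F_i(p)$, for each $i$.

In a complete $CAT(0)$ space, such as $T$, a finitely supported probability
measure $\mu$ has a barycenter $b(\mu)$, the unique minimizer of
$\int d(\cdot,q)^2\,d\mu(q)$. The map $b$ is $1$-Lipschitz for the Wasserstein
distance $d_W$ of order one (\cite[Proposition 4.3 and Theorem 6.3]{St}). Put
$F(p):=b(\mu_p)$. This map is equivariant, because barycenters commute with
isometries.

Fix $p$ and put $x:=\ophi(p)$. For small $\varepsilon$, the ball
$U(x,\varepsilon)$ meets only the finitely many supports that contain $x$, it
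lies in the corresponding sets $U_i$, and the corresponding $\lambda_i$ are
Lipschitz on it. These finitely many $F_i$ are Lipschitz on the connected set
$U(p,\varepsilon)$, and the union of their images of this set has finite
diameter $\Delta$. For $q,q'\in U(p,\varepsilon)$,
\[
d_W(\mu_q,\mu_{q'})\leq\max_i d(F_i(q),F_i(q'))
+\Delta\sum_i|\lambda_i(\ophi(q))-\lambda_i(\ophi(q'))|.
\]
So $F$ is locally Lipschitz.

(2) Let $F$ and $F'$ be continuous and equivariant, let $\ophi(p)\in E(X)$, and
suppose that $J:=[F(p),F'(p)]$ has length $l>0$. Take nontrivial $g_n$ with
$g_np\to p$. After discarding finitely many terms, each $h(g_n)$ moves both
ends of $J$ by less than $l/100$. Then $h(g_n)$ and its inverse act on the
middle half of $J$ as opposite shifts along $J$, by less than $l/100$.

Let $a:=h(g_1)$ and $b:=h(g_n)$. The commutators $aba^{-1}b^{-1}$ and
$a^2ba^{-2}b^{-1}$ both fix the middle quarter of $J$, so they commute. Thus
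$a,b$ is not a free basis, and $a$ commutes with $b$. Since $h$ is injective,
all $g_n$ lie in the centralizer of $g_1$. This contradicts parts (1) and (3)
of Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{dict}
Let $X$ and $Y$ be length spaces.
\begin{enumerate}
\item If $f:X\to Y$ is locally Lipschitz and $k\in\oY$ ends at $f(\ast)$, then
(\ref{ind}) defines a homomorphism $h_{f,k}$. The formula
$F(p):=k\star[f\circ p]$ defines a locally Lipschitz $h_{f,k}$-equivariant map
$\oX\to\oY$ with $\ophi\circ F=f\circ\ophi$.
\item If $h:\Lambda(X)\to\Lambda(Y)$ is a homomorphism, every locally Lipschitz
$h$-equivariant map $F:\oX\to\oY$ arises in this way, with $h=h_{f,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f$ takes rectifiable paths to rectifiable paths. It takes a
homotopy in the image of $c$ to a homotopy in the image of $f\circ c$. By (a),
$[f\circ[c]]=[f\circ c]$, so $c\mapsto[f\circ c]$ respects $\star$. This gives
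the algebraic assertions. Also $d(F(q),F(q'))\leq L(f\circ(q^{-1}\star q'))$.
If $q,q'\in U(p,\varepsilon)$, then $q^{-1}\star q'$ is the projection of
$[q,q']$ and lies in $U(\ophi(p),\varepsilon)$. So $F$ is locally Lipschitz.

(2) By equivariance, $F$ descends to a map $f:X\to Y$. Suppose that $F$ is
$C$-Lipschitz on $U(p,3\varepsilon)$. By (b), any
$y,y'\in U(\ophi(p),\varepsilon)$ have preimages in $U(p,3\varepsilon)$ whose
distance is arbitrarily close to $d(y,y')$. So $f$ is $C$-Lipschitz on
$U(\ophi(p),\varepsilon)$. Put $k:=F(\ast)$. For any $p\in\oX$, composing $F$
with the geodesic $[\ast,p]$ gives a lift of $f\circ p$ starting at $k$. By
(c), $F(p)=k\star[f\circ p]$. For $a\in\Lambda(X)$ we also have
$F(a)=h(a)\star k$, and (\ref{ind}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
By (b) and Lemma \ref{basic}(1), Theorem \ref{tree} applies to $H=\Lambda(Y)$
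and $T=\oY$. Now use Lemma \ref{dict}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Theorem \ref{hom}, $h^{-1}$ is induced by a locally Lipschitz map
$f':Y\to X$. Let $F$ and $F'$ be the equivariant maps given by Lemma
\ref{dict}(1). The map $F'\circ F$ commutes with $\Lambda(X)$. Moving $p$ at
constant speed along $[p,F'(F(p))]$ gives an equivariant homotopy from the
identity of $\oX$ to $F'\circ F$. Since $\ophi$ is an open surjection, it
descends to a homotopy from the identity of $X$ to $f'\circ f$. The same
argument applies to $f\circ f'$, proving (1).

If $g_n\neq1$ and $g_np\to p$, then $h(g_n)\neq1$ and $h(g_n)F(p)\to F(p)$. By
Lemma \ref{basic}(2), $f(E(X))\subset E(Y)$, and likewise
$f'(E(Y))\subset E(X)$. By Theorem \ref{tree}(2), $F'\circ F$ is the identity
over $E(X)$, $F\circ F'$ is the identity over $E(Y)$, and $F$ is determined
over $E(X)$ by $h$. This proves (2).

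The class of $h_{f,k}$ modulo inner automorphisms does not depend on $k$, and
it is compatible with composition of maps. So locally bi-Lipschitz
homeomorphisms induce isomorphisms, and those of $X$ map homomorphically to
$\mathrm{Out}(\Lambda(X))$. If $E(X)=X$ and $E(Y)=Y$, then Theorem \ref{hom}
and (2) show that every isomorphism is induced by such a homeomorphism.
Finally, if $h_{f,k}$ is conjugation by $g\in\Lambda(X)$, then
$h_{f,g^{-1}\star k}$ is the identity, and $f$ is the identity by (2).
\end{proof}

\section{Manifolds, Continua, and $\R$-free Groups}

\begin{proof}[Proof of Corollary \ref{man}]
The first assertion is a case of Theorem \ref{rigid}. By Sullivan's theorem
(\cite{Su}), homeomorphic closed Lipschitz manifolds of dimension other than
four are bi-Lipschitz homeomorphic. Donaldson and Sullivan (\cite{DS}) showed
that there are homeomorphic closed smooth $4$-manifolds that are not
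quasiconformally, and hence not bi-Lipschitz, homeomorphic. This proves (1) and
(2).

For (3), suppose that $m:=\dim M>\dim N$. A metric covering map induces an
injection of the groups $\Lambda$ (\cite{BP}), so we may assume that $M$ is
oriented. By Theorem \ref{hom}, it suffices to show that every Lipschitz map
$f:M\to N$ is constant on some rectifiable simple closed curve. Such a curve,
joined to the basepoint, gives a nontrivial element of the kernel of $h_{f,k}$.

Embed $M$ and $N$ smoothly in Euclidean spaces, and let $j\leq m-1$ be the
essential supremum of the rank of $Df$. There are $j$ coordinates of $f$ and
$m-1-j$ coordinate functions of $M$ that together form a Lipschitz map
$\Phi:M\to\R^{m-1}$ of rank $m-1$ on a set of positive measure. Let $Z$ be the
set where $f$ is not differentiable, or $Df$ has rank greater than $j$, or
$D\Phi$ has rank less than $m-1$. Outside $Z$ we have
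$\ker D\Phi\subset\ker Df$. By the coarea formula,
$\mathcal H^1(Z\cap\Phi^{-1}(y))=0$ for almost all $y$, while
$\mathcal H^1(\Phi^{-1}(y))>0$ for a set of $y$ of positive measure.

Almost every fiber of $\Phi$, suitably oriented, is an integral $1$-cycle,
namely the slice of $M$ (\cite[4.3.1, 4.3.8]{F}). An integral $1$-cycle is a
countable sum of simple closed Lipschitz curves whose lengths add up to its
mass (\cite[4.2.25]{F}). So some fiber contains a simple closed curve $c$,
parameterized by arclength, with $c(t)\notin Z$ for almost all $t$. Then
$c'(t)\in\ker D\Phi\subset\ker Df$ almost everywhere, and the Lipschitz path
$f\circ c$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
(1) Let $\Lambda(X)$ act without inversions on a simplicial tree $T$ with
cyclic edge stabilizers. We must find a fixed vertex. Let $F:\oX\to T$ be given
by Theorem \ref{tree}. For $p\in\oX$, take nontrivial $g_n$ with $g_np\to p$.
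If $F(p)$ were interior to an edge, all but finitely many $g_n$ would stabilize
that edge, contrary to Lemma \ref{basic}(3). So $F$ maps the connected space
$\oX$ into the vertex set. It is therefore constant, and its value is a fixed
vertex.

(2) By Theorem \ref{rigid}, it suffices to realize a given group $Q$ as the
homeomorphism group of a complete length space $X=E(X)$ all of whose
homeomorphisms are isometries. We use the construction of de Groot (\cite{dG}),
with a version of the rigid continuum of \cite{dGW}.

Let $C_1,C_2,\dots$ be the boundaries of the squares deleted in forming the
Sierpi\'nski carpet. For each $n$, collapse $n+1$ points of $C_n$ to a single
point $z_n$. The quotient $P$ is a Peano continuum with $E(P)=P$, and we give
it a geodesic metric by the Bing--Moise theorem (\cite{Bi}, \cite{Mo}). The
carpet has no local cut points, and no countable set separates it. Hence the
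$z_n$ are exactly the local cut points of $P$, and their complement is
connected and dense. The $z_n$ are also dense, and $P\setminus\{z_n\}$ has
$n+1$ ends. So the identity is the only homeomorphism of $P$. If $Q$ is
trivial, take $X=P$.

Otherwise let $\Gamma$ be a connected graph with automorphism group $Q$
(\cite{dG}, \cite{Sa}). Replace each half of each edge by a copy of $P$, with
$z_1$ at the vertex and $z_2$ at the midpoint of the edge. With the glued
length metric, the resulting space $X$ is complete and $E(X)=X$. The copies of
$P$ are the closures of the components that remain when all local cut points of
$X$ are removed. A homeomorphism of $X$ therefore permutes these copies, and by
the rigidity of $P$ it does so through their canonical identifications. Thus it
is the isometry induced by a unique automorphism of $\Gamma$.
\end{proof}

\begin{example}
Let $X$ and $X'$ be Hawaiian earrings whose circles have lengths
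$l_1\geq l_2\geq\cdots$ and $l'_1\geq l'_2\geq\cdots$. By \cite{BP2}, each of
$\Lambda(X)$ and $\Lambda(X')$ embeds in the other, and Zastrow's group is of
this form. We claim that they are isomorphic if and only if the ratios
$l'_n/l_n$ are bounded away from zero and infinity. The condition is
sufficient, since it makes $X$ and $X'$ bi-Lipschitz homeomorphic.

For necessity, let $N_r\leq\Lambda(X)$ be generated by the elements of
translation length at most $r$ in $\oX$. A rectifiable loop in the union of the
circles of length at most $r$ is a finite product of loops of length at most
$r$. So retraction onto the remaining circles identifies $\Lambda(X)/N_r$ with
a free group of rank $\#\{n:l_n>r\}$. By Theorem \ref{hom}, an isomorphism is
induced by a $C$-Lipschitz map for some $C$, and so it carries $N_r$ into the
corresponding subgroup $N'_{Cr}$. Hence
$\#\{n:l'_n>Cr\}\leq\#\{n:l_n>r\}$ for all $r$, which gives $l'_n\leq Cl_n$.
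The other bound follows by symmetry.
\end{example}

\section{URL-subgroups}

\begin{example}\label{heis}
Let $X=\R^2$, based at the origin, and put $I(p):=\int_p x\,dy$ for $p\in\oX$.
The function $I$ is continuous, and $I(gp)=I(g)+I(p)$ for $g\in\Lambda(X)$. Let
$G$ be the kernel of $I$ on $\Lambda(X)$. Its orbits are the fibers of
$(\ophi,I)$, so they are closed. The quotient $G\backslash\oX$ is the
sub-Riemannian Heisenberg group. Let $c_t$ be the positively oriented boundary
of $[0,\sqrt t]^2$. For $s\leq t$ we have $Gc_t=G(c_s\star c_{t-s})$, so
$d(Gc_s,Gc_t)\leq4\sqrt{t-s}$. Thus $t\mapsto Gc_t$ is a nonconstant lift of a
constant path, and $G$ is not a URL-subgroup.

This example also shows that smallness cannot be dropped from Theorem
\ref{tree}. Composing $I$ with a discontinuous additive map $\R\to\R$ gives an
action of $\Lambda(X)$ on a line that admits no continuous equivariant map from
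$\oX$.
\end{example}

\begin{definition}\label{test}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(t)\geq t$ and
$\omega(t)\to0$ as $t\to0$. For each pair of rationals $s<t$ in $[0,1]$, attach
to $[0,1]$ an arc $e_{s,t}$ of length $\omega(t-s)$ running from $s$ to $t$.
Let $W_\omega$ be the resulting length space, based at $0$. Let
$\Theta_\omega\leq\Lambda(W_\omega)$ consist of the loops that are finite
products of the paths $e_{s,t}^{\pm1}$. Put
$\zeta_\omega:=\iota\star e_{0,1}^{-1}$, where $\iota$ is the path along
$[0,1]$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{url}]
Give $Y:=G\backslash\oX$ the pseudometric $d(Gp,Gq):=\inf_{g\in G}d(p,gq)$. The
maps $\oX\to Y\to X$ are $1$-Lipschitz. For a $\rho$-path $c$ starting at
$\ophi(p)$, the product $Gp\star c:=G(p\star c)$ is well defined.

Suppose that $G$ is a URL-subgroup and that $h(\Theta_\omega)\subset G$. By
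Theorem \ref{hom}, $h=h_{f,k}$ for a locally Lipschitz map $f:W_\omega\to X$.
Put $y(0):=Gk$, and $y(t):=Gk\star[f\circ e_{0,t}]$ for rational $t\in(0,1]$.
The hypothesis on $h$ gives $y(s)\star[f\circ e_{s,t}]=y(t)$ for all rational
$s<t$. Since $[0,1]$ is compact, there is a constant $C$ such that
\[
d(y(s),y(t))\leq L(f\circ e_{s,t})\leq C\omega(t-s)
\]
whenever $t-s$ is small enough. The domain of a URL-map onto a complete space
is complete (\cite{BP}). So $y$ extends to a path in $Y$, which is a lift of
the rectifiable path $f\circ\iota$. By (c) and uniqueness of lifts,
$y(1)=Gk\star[f\circ\iota]$. Comparing this with the definition of $y(1)$ gives
$h(\zeta_\omega)\in G$.

Conversely, suppose that $G$ satisfies the criterion. Let $y:[0,1]\to Y$ be
continuous for the pseudometric, with $y(0)=Gk$, and suppose that its
projection $c$ to $X$ is rectifiable. We claim that
\begin{equation}\label{end}
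y(1)=Gk\star[c].
\end{equation}
After reparameterizing by a homeomorphism, we may assume that $c$ is Lipschitz.
Put
\[
\omega(\tau):=\tau+\sup\{d(y(s),y(t)):|s-t|\leq\tau\}.
\]
For rational $s<t$, choose $q\in y(s)$ and $q'\in y(t)$ with
$d(q,q')\leq\omega(t-s)$. Then $c_{s,t}:=q^{-1}\star q'$ joins $c(s)$ to
$c(t)$, has length at most $\omega(t-s)$, and satisfies
$y(s)\star c_{s,t}=y(t)$. Let $f:W_\omega\to X$ equal $c$ on $[0,1]$ and
traverse $c_{s,t}$ at constant speed on $e_{s,t}$. This map is Lipschitz. For
$a\in\Theta_\omega$ we have $Gk\star[f\circ a]=Gk$, that is, $h_{f,k}(a)\in G$.
Hence $h_{f,k}(\zeta_\omega)\in G$. This says that
$Gk\star[c]=Gk\star c_{0,1}=y(1)$, which is (\ref{end}).

If $d(Gp,Gq)=0$, a function that jumps from $Gp$ to $Gq$ is continuous for the
pseudometric and has constant projection. So $Gp=Gq$ by (\ref{end}). Thus the
orbits of $G$ are closed, and $Y$ is a length space. Any rectifiable path in
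$X$ has a lift to $Y$ of the same length from each starting point, namely the
projection of a lift to $\oX$. Applying (\ref{end}) to initial subpaths shows
that it has no other lift from that point. In particular, every rectifiable
path in $Y$ is such a lift of its projection, so its length is preserved.
Therefore $Y\to X$ is a URL-map.
\end{proof}

\end{document}
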